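\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Var}{\operatorname{Var}}
\title{Semi-conjugacy classes of GIETs need not be manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marmi, Moussa and Yoccoz asked whether the generalized interval exchange transformations (GIETs) semi-conjugated to a given interval exchange on $d$ intervals form a topological submanifold of codimension $d-1$. In this article, we show that the answer is negative.

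More precisely, in every genus $g\ge3$ we construct an interval exchange $T$ on $d=3g-2$ intervals, of periodic and restricted Roth type, with the following property. For $3\le r\le\infty$, the class of $T$ among $C^r$ GIETs has codimension $2g-1$ at some maps arbitrarily close to $T$, and at others it is not a submanifold of any finite codimension.

This follows from a structure theorem for GIETs with wandering intervals. Under a condition on Birkhoff sums, an open part of the class is a submanifold with corners, and each additional orbit that can be blown up lowers its codimension by one.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{generalized interval exchange transformation} (GIET) cuts an interval into $d$ pieces and rearranges them by increasing diffeomorphisms. We speak of an \emph{IET} if these are translations, and of an \emph{AIET} if they are affine. Rauzy--Veech induction assigns to a GIET a combinatorial rotation number, and a GIET with the same rotation number as an IET $T$ without connections is semi-conjugated to $T$ \cite{Y05}. These GIETs form the \emph{semi-conjugacy class} of $T$.

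Circle diffeomorphisms with a given irrational rotation number form a topological submanifold of codimension one. Since IETs depend on $d-1$ parameters, S.~Marmi, P.~Moussa and J.-C.~Yoccoz asked the following \cite[Section 1.2, Problem 4]{MMY12}.

\begin{quote}
\emph{Let $T$ be an IET on $d$ intervals without connections. Is its semi-conjugacy class, in the space of $C^r$ GIETs, a topological submanifold of codimension $d-1$?}
\end{quote}

They noted that the answer could depend on the Diophantine properties of $T$.

The known results on manifold structure concern the smaller \emph{smooth} conjugacy classes. Local submanifolds were constructed in \cite{MMY12} for IETs of restricted Roth type, by S.~Ghazouani \cite{G} for periodic type, and recently by N.~Goncharuk, I.~Gorbovickis and M.~Yampolsky \cite{GGY} for analytic maps of bounded type. The rigidity theorems of S.~Ghazouani and C.~Ulcigrai \cite{GU} and of P.~Berk and F.~Trujillo \cite{BT} give conditions under which two GIETs lie in the same smooth class.

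In higher genus, a semi-conjugacy class can also contain maps with wandering intervals. Affine examples are due to G.~Levitt \cite{L}, R.~Camelier and C.~Gutierrez \cite{CG}, M.~Cobo \cite{C}, X.~Bressaud, P.~Hubert and A.~Maass \cite{BHM}, and Marmi, Moussa and Yoccoz \cite{MMY10}. They are built by blowing up an orbit along which the Birkhoff sums of the log-slope vector tend to $-\infty$ in both directions; see \cite{CGM} for a study of such orbits. The closest result to ours is in \cite[Section 2]{MMY10}: the AIETs with given slopes and rotation number form a simplex, to which each orbit of wandering intervals contributes a vertex. To our knowledge, the structure of the class among non-affine maps has not been described near a map with wandering intervals.

\subsection{Description of results}
Our main result, Theorem \ref{thm:main}, answers the question negatively in every genus $g\ge3$. The counterexamples are of periodic type and satisfy the Diophantine condition of \cite{MMY12}.

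The starting point is the \emph{affine shadow} of \cite{BT}, which has antecedents in \cite{CS,GU}. The average log-slopes of the renormalizations of a GIET form a pseudo-orbit of a linear cocycle, and a true orbit shadowing it provides an affine model. In \cite{BT} the shadow is central and yields a smooth conjugacy. We use the shadow when it is unstable. It then determines which orbits of $T$ can be blown up, regardless of the non-linearity of the map. If there are $k$ such orbits, the sizes of the inserted intervals are free non-negative parameters. This produces a submanifold with corners of codimension $d-k$ (Theorem \ref{thm:structure}). We then construct IETs of genus $g$ with $k=g-1$ (Theorem \ref{thm:examples}).

Our examples are dense in certain Rauzy classes, but countable. We do not decide whether the answer is positive for almost every IET, or in genus two.

\subsection{Outline of the article}
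Section \ref{sc:prelim} fixes notation, and Section \ref{sc:results} states the results. In Section \ref{sc:proofs} we reduce them to several propositions. The affine shadow is treated in Section \ref{sc:shadow}, the equations of the class in Section \ref{sc:equations}, and the examples in Section \ref{sc:examples}.

\section{Preliminaries}\label{sc:prelim}

\subsection{Notations}
We refer to \cite{Y05,Y10} for Rauzy--Veech induction. All GIETs are right-continuous bijections of $I=[0,1)$, with an irreducible permutation $\pi=(\pi_0,\pi_1)$ on an alphabet $\A$ of $d$ letters.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|}\hline
\textsc{Exchanged intervals} & $I_\alpha(f)=[u_\alpha,u_\alpha+\lambda_\alpha)$\\\hline
\textsc{Branches} & $f_\alpha:\overline{I_\alpha(f)}\to\overline{f(I_\alpha(f))}$\\\hline
\textsc{Log-derivative} & $L_\alpha(s)=\log Df_\alpha(u_\alpha+s\lambda_\alpha)$\\\hline
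\textsc{Ambient space} & $\Y^r=\R^\A\times\cL^r$, where $\cL^r=C^{r-1}([0,1])^\A$\\\hline
\textsc{Norm on} $\BV$ & $\|\varphi\|=\sup|\varphi|+\Var\varphi$\\\hline
\end{tabular}
\end{center}

The coordinates $(\lambda,L)$ identify the space of $C^r$ GIETs over $\pi$ with the submanifold of codimension two
\[
\X^r=\Big\{(\lambda,L)\in\Y^r\ \Big|\ \lambda_\alpha>0,\ \sum_\alpha\lambda_\alpha=1,\ \sum_\alpha\lambda_\alpha\int_0^1e^{L_\alpha}=1\Big\}.
\]
A subset $\W\subset\X^r$ is a \emph{topological submanifold of codimension $c$ at $f$} if the pair $(\X^r,\W)$ is locally homeomorphic at $f$ to $(K\times\R^c,K\times\{0\})$, for some Fr\'echet space $K$.

Functions in the Banach algebra $\BV$ are defined at every point of $I$. Given an IET $T$, we write $S_n\varphi=\sum_{0\le j<n}\varphi\circ T^j$ for $n\ge0$ and $S_n\varphi=-\sum_{n\le j<0}\varphi\circ T^j$ for $n<0$. We identify $\omega\in\R^\A$ with the function equal to $\omega_\alpha$ on $I_\alpha(T)$. Its sums depend only on itineraries, so they are defined on the closure $\Sigma_T\subset\A^\Z$ of the set of itineraries of $T$.

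\subsection{Semi-conjugacy classes}\label{sc:classes}
Let $T$ be an IET without connections. Its class $\W(T)$ consists of the maps $f\in\X^r$ for which there is a continuous non-decreasing surjection $h:[0,1]\to[0,1]$ with
\[
h\big(\overline{I_\alpha(f)}\big)=\overline{I_\alpha(T)},\qquad h\circ f_\alpha=T_\alpha\circ h\qquad(\alpha\in\A).
\]
Equivalently, $f$ and $T$ have the same rotation number \cite{Y05}.

The backward orbits of the interior endpoints of the intervals $I_\alpha(T)$ are dense and disjoint, and they avoid the endpoints of the intervals $T(I_\alpha(T))$. By induction, $h$ sends the corresponding backward orbits of $f$ to them, point by point. Each point of these orbits of $f$ depends continuously on $f\in\W(T)$. It follows that $h$ is unique and depends continuously on $f$ in the uniform norm. It also follows that $h$ matches the cylinders of $f$ with those of $T$, so all itineraries of $f$ belong to $\Sigma_T$.

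The non-trivial fibres of $h$ are the \emph{maximal wandering intervals} of $f$. For $x\in I_\alpha(T)$, let
\[
J_x(f)=h^{-1}(x)\cap I_\alpha(f).
\]
These are pairwise disjoint compact intervals, possibly points. We define $\varphi_f(x)$ as the logarithm of the average of $Df$ on $J_x(f)$, the average over a point being the value there.

\subsection{The Peak Condition}
An IET $T$ is of \emph{eventually periodic type} if its rotation number is a finite path followed by the repetition of a loop with positive matrix $Q$. It is of \emph{periodic type} if the finite path is empty. We denote by $Q_0$ the invertible matrix of the finite path, and by $I^m$ the induction interval reached after this path and $m$ turns of the loop. Thus the sums of $\omega\in\R^\A$ up to the first return to $I^m$ are the entries of $Q^mQ_0\omega$.

Let $\theta_1,\theta_2,\dots$ be the eigenvalues of $Q$, with multiplicity, by decreasing modulus. The return times to $I^m$ are comparable to $\theta_1^m$.

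\begin{definition}[Peak Condition]\label{def:peak}
An IET $T$ of eventually periodic type satisfies the \emph{Peak Condition with $k$ peaks} if $\theta_2$ is real, $\theta_2>\max\{1,|\theta_3|\}$, and the following holds with $\beta=\log\theta_2/\log\theta_1\in(0,1)$. There are $\omega\in\R^\A$, with $QQ_0\omega=\theta_2Q_0\omega$, and points $x_1,\dots,x_k\in I$ on distinct orbits such that:
\begin{enumerate}
\item[(P1)] $\limsup_{|n|\to\infty}|n|^{-\beta}S_n\omega(x_i)<0$ for $i=1,\dots,k$.
\item[(P2)] If $w\in\Sigma_T$ and $\limsup_{|n|\to\infty}|n|^{-\beta}S_n\omega(w)\le0$, then $w$ is the itinerary of a point of
\[
O=\{T^nx_i\mid n\in\Z,\ 1\le i\le k\}.
\]
\end{enumerate}
\end{definition}

\section{Statements of the results}\label{sc:results}

Our main result is the following.

\begin{theorem}[Failure of the manifold property]\label{thm:main}
For every $g\ge3$ there is a Rauzy class of genus $g$, on $d=3g-2$ letters, containing a dense set of IETs $T$ of eventually periodic type, some of periodic type, with the following property. For $3\le r\le\infty$, every neighbourhood of $T$ in $\X^r$ contains AIETs $f_1,f_2\in\W(T)$ such that:
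\begin{enumerate}
\item At $f_1$, the set $\W(T)$ is a topological submanifold of codimension $2g-1<d-1$, and of no other codimension.
\item At $f_2$, it is not a topological submanifold of any finite codimension.
\end{enumerate}
In particular, $\W(T)$ is not a topological submanifold of finite codimension at $T$.
\end{theorem}

The proof uses the following form of the affine shadow.

\begin{theorem}[Affine shadow]\label{thm:shadow}
Let $T$ satisfy the Peak Condition. There are $0<\beta'<\beta$, $C>0$ and a bounded linear functional $\Lambda$ on $\BV$ such that
\begin{equation}\label{eq:shadow}
\Big|S_n\varphi-n\int_I\varphi-\Lambda(\varphi)S_n\omega\Big|\le C\|\varphi\|\,|n|^{\beta'},\qquad |S_n\omega|\le C|n|^\beta,
\end{equation}
for all $\varphi\in\BV$ and $n\in\Z$. Moreover, $\int_I\omega=0$, $\Lambda(\omega)=1$, and $\Lambda$ is continuous for the $L^1$ norm on bounded subsets of $\BV$.
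\end{theorem}

We can then define
\[
\W^+(T)=\{f\in\W(T)\mid\Lambda(\varphi_f)>0\}.
\]
No restriction is placed on the size or on the mean of the non-linearity of $f$.

\begin{theorem}[Local structure]\label{thm:structure}
Let $T$ satisfy the Peak Condition with $k$ peaks, and let $3\le r\le\infty$.
\begin{enumerate}
\item The set $\W^+(T)$ is open in $\W(T)$. The number $\nu(f)$ of orbits of maximal wandering intervals of $f\in\W^+(T)$ lies between $1$ and $k$.
\item Each $f\in\W^+(T)$ is the origin of a chart of $\X^r$, with values in a product $K\times\R^{k-\nu(f)}\times\R^{d-k}$, in which $\W(T)$ becomes
\[
K\times[0,\infty)^{k-\nu(f)}\times\{0\}.
\]
The chart is of class $C^1$ if $r<\infty$.
\item For each $1\le\nu\le k$, the map $T$ is a limit of AIETs $f\in\W^+(T)$ with $\nu(f)=\nu$.
\end{enumerate}
\end{theorem}

For $k=1$, this gives the expected codimension $d-1$ on $\W^+(T)$. However, every value of $k$ occurs.

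\begin{theorem}[Many peaks]\label{thm:examples}
For every $k\ge1$ there is an IET of periodic type and genus $g=k+1$, on $3k+1$ intervals, that satisfies the Peak Condition with $k$ peaks. Its matrix $Q$ has $g$ expanding and $g$ contracting eigenvalues.
\end{theorem}

By the last assertion, these IETs, and those of Theorem \ref{thm:main}, are of restricted Roth type in the sense of \cite{MMY12}.

\section{Proof of the main results}\label{sc:proofs}

Theorems \ref{thm:shadow} and \ref{thm:examples} are proved in Sections \ref{sc:shadow} and \ref{sc:examples}. Here we prove the other two theorems, using three propositions whose proofs are postponed.

\subsection{Proof of Theorem \ref{thm:main}}
Let $T_*$ be given by Theorem \ref{thm:examples} with $k=g-1$. Consider the IETs $T$ whose rotation number is a finite path followed by that of $T_*$. They are dense in the Rauzy class. Indeed, the Rauzy diagram is strongly connected, and the cylinders of the induction around a uniquely ergodic IET shrink to a point.

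Each such $T$ is a tower of bounded height over a copy of $T_*$. If $\omega_*$ is the vector associated with $T_*$, the sums of $Q_0^{-1}\omega_*$ under $T$ agree with those of $\omega_*$ under $T_*$, up to bounded errors and at comparable times. Hence $T$ satisfies the Peak Condition with $k\ge2$ peaks.

By Theorem \ref{thm:structure}, there are AIETs $f_1,f_2\in\W^+(T)$ arbitrarily close to $T$ with $\nu(f_1)=k$ and $\nu(f_2)=1$. At $f_1$ the class is a submanifold of codimension $d-k=2g-1$. It remains to exclude other local models.

In the chart at $f_1$, the complement of $\W(T)$ in a convex product neighbourhood has the homotopy type of $S^{d-k-1}$. In the chart at $f_2$, it is non-empty and star-shaped with respect to the point $(0;-\epsilon,\dots,-\epsilon;0)$, for small $\epsilon>0$.

Suppose that $\W(T)$ is a topological submanifold of codimension $c$ at $f_i$. Then $c\ge1$, and $f_i$ has neighbourhoods $U_1\subset U\subset U_2$, with $U$ as above, such that the inclusion $U_1\setminus\W(T)\to U_2\setminus\W(T)$ is a homotopy equivalence between spaces homotopy equivalent to $S^{c-1}$. This inclusion factors through $U\setminus\W(T)$, whose reduced homology in degree $c-1$ is therefore non-zero. This forces $i=1$ and $c=d-k$.

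The last assertion follows because being a submanifold at a point is an open condition. \qed

\subsection{Proof of Theorem \ref{thm:structure}}\label{sc:setup}
We fix $T$ satisfying the Peak Condition, and take $r=3$ until the last step. The first proposition locates the wandering intervals.

\begin{proposition}\label{prop:lengths}
The set $\W^+(T)$ is open in $\W(T)$. For $f\in\W^+(T)$, the lengths $a_x(f)=|J_x(f)|$ satisfy
\[
\sum_{x\in O}a_x(f)=1,\qquad a_{Tx}(f)=e^{\varphi_f(x)}a_x(f),
\]
and $\int_I\varphi_f=0$. The map $f\mapsto a(f)\in\ell^1(O)$ is continuous.
\end{proposition}

We now treat these lengths as unknowns, allowing them to be negative. Given $a\in\ell^1(O)$, extended by zero to $I$, let
\[
Y_a(x)=\sum_{x'<x}a_{x'},\qquad\lambda_\alpha(a)=\sum_{x\in I_\alpha(T)}a_x.
\]
We only consider vectors $a$ with all $\lambda_\alpha(a)>0$. Given $L\in\cL^3$, extend each $L_\alpha$ to $\R$ by its Taylor polynomials of degree two at $0$ and $1$. With $\lambda=\lambda(a)$, define $f_\alpha:\R\to\R$ by
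\[
f_\alpha(y)=v_\alpha+\lambda_\alpha\int_0^{(y-u_\alpha)/\lambda_\alpha}e^{L_\alpha},
\]
where
\[
u_\alpha=\sum_{\pi_0(\alpha')<\pi_0(\alpha)}\lambda_{\alpha'},\qquad
v_\alpha=\sum_{\pi_1(\alpha')<\pi_1(\alpha)}\lambda_{\alpha'}\int_0^1e^{L_{\alpha'}}.
\]
If $(\lambda,L)\in\X^3$, these maps extend the branches of the corresponding GIET. Define $\Phi=\Phi(L,a)\in\BV$ by
\[
\Phi(x)=\log\int_0^1Df_\alpha\big(Y_a(x)+sa_x\big)\,ds\qquad(x\in I_\alpha(T)).
\]
Let $\M\subset\cL^3\times\ell^1(O)$ be the set of pairs $(L,a)$ such that
\begin{equation}\label{eq:M}
\Lambda(\Phi)>0,\qquad\int_I\Phi=0,\qquad\sum_{x\in O}a_x=1,\qquad a_{Tx}=e^{\Phi(x)}a_x\quad(x\in O).
\end{equation}
Finally, put
\[
\M_+=\{(L,a)\in\M\mid a_{x_1},\dots,a_{x_k}\ge0\},\qquad\Pi(L,a)=(\lambda(a),L).
\]
By \eqref{eq:M}, the sign of $a$ is constant along each orbit.

\begin{proposition}\label{prop:homeo}
We have $\Pi(\M)\subset\X^3$. The restriction of $\Pi$ to $\M_+$ is a homeomorphism onto $\W^+(T)$, with inverse $f\mapsto(L(f),a(f))$.
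\end{proposition}

\begin{proposition}\label{prop:manifold}
Near any $p\in\M_+$, the set $\M$ is a $C^1$ manifold, and $\Pi$ embeds it as a submanifold of $\X^3$ of codimension $d-k$. Those functions $a_{x_i}$ that vanish at $p$ have independent differentials on $T_p\M$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
The first assertion follows from Proposition \ref{prop:lengths}, with $\nu(f)=\#\{i\mid a_{x_i}(f)>0\}$.

Let $f\in\W^+(T)$ be of class $C^r$. By the three propositions, there is a $C^1$ submersion
\[
\Gamma=(\Gamma_1,\Gamma_2,\Gamma_3):U\to\R^2\times\R^{k-\nu(f)}\times\R^{d-k},\qquad\Gamma(f)=0,
\]
on a neighbourhood $U$ of $f$ in $\Y^3$, such that within $U$
\[
\X^3=\{\Gamma_1=0\},\qquad\W(T)=\{\Gamma_1=0,\ \Gamma_2\ge0,\ \Gamma_3=0\}.
\]
Since $\Y^\infty$ is dense in $\Y^3$, the kernel of $D\Gamma(f)$ has a finite-dimensional complement $F\subset\Y^\infty$. Let $P$ be the projection onto this kernel along $F$. Then $y\mapsto(P(y-f),\Gamma(y))$ is a $C^1$ chart of $\Y^3$. This chart and its inverse differ from affine maps only by finite-dimensional terms with values in $F$ or in the target of $\Gamma$. Hence it restricts to a chart of $\Y^r$, with $K=\Y^r\cap\ker D\Gamma(f)$. Setting $\Gamma_1=0$ proves the second assertion.

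For the third, let $\epsilon>0$ and take $L_\alpha\equiv\epsilon\omega_\alpha$, so that $\Phi=\epsilon\omega$. By (P1), we can define
\[
a_{T^nx_i}=t_i\exp\big(\epsilon S_n\omega(x_i)\big),
\]
where $t_i>0$ for $i\le\nu$, $t_i=0$ for $i>\nu$, and $\sum_xa_x=1$. Then $(L,a)\in\M_+$, and $\Pi(L,a)$ is an AIET with $\nu$ orbits of maximal wandering intervals.

For fixed $j$ we have $a_{T^{-j}x}=(1+O(\epsilon))a_x$. Thus, for fixed $n\ge1$,
\[
\lambda_\alpha(a)=\sum_xa_x\,\frac1nS_n\mathbf 1_{I_\alpha(T)}(x)+O(\epsilon).
\]
By \eqref{eq:shadow}, the averages on the right converge uniformly to $|I_\alpha(T)|$ as $n\to\infty$. Therefore $\Pi(L,a)\to T$ as $\epsilon\to0$.
\end{proof}

\section{The affine shadow and wandering intervals}\label{sc:shadow}

\subsection{Proof of Theorem \ref{thm:shadow}}
We adapt the pseudo-orbit argument of \cite[Section 5.1]{BT}. The passage to general Birkhoff sums is as in \cite{Z,MMY05}.

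Let $\varphi^m$ be the sum of $\varphi\in\BV$ up to the first return to $I^m$, and let $\bar\varphi^m\in\R^\A$ be the vector of its averages on the exchanged intervals $I^m_\alpha$. The floors of a tower are disjoint, so $\varphi^m$ oscillates by at most $\Var\varphi$ on each $I^m_\alpha$. On $I^{m+1}_\alpha$, the function $\varphi^{m+1}$ is a sum of values of $\varphi^m$, of which $Q_{\alpha\alpha'}$ are taken in $I^m_{\alpha'}$. Hence
\begin{equation}\label{eq:pseudo}
|\bar\varphi^{m+1}-Q\bar\varphi^m|\le C\|\varphi\|.
\end{equation}
The vector $\lambda^0=(|I^0_\alpha|)_\alpha$ is a left eigenvector of $Q$ for $\theta_1$, and $\theta_1^{-m}\langle\lambda^0,\bar\varphi^m\rangle=\int_I\varphi$. In particular, $\int_I\omega=\langle\lambda^0,Q_0\omega\rangle=0$.

We set $\Lambda(1)=0$, and assume from now on that $\int_I\varphi=0$. Fix $\rho$ with $\max\{1,|\theta_3|\}<\rho<\theta_2$. We can write $\bar\varphi^m=c_mQ_0\omega+z_m$, where $z_m$ lies in the sum of the generalized eigenspaces of $\theta_3,\dots,\theta_d$. By \eqref{eq:pseudo}, the limit $\Lambda(\varphi)=\lim_m\theta_2^{-m}c_m$ exists, and
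\[
|c_m-\theta_2^m\Lambda(\varphi)|\le C\|\varphi\|,\qquad|z_m|\le C\rho^m\|\varphi\|.
\]
Clearly $\Lambda(\omega)=1$. Each $c_m$ is continuous for the $L^1$ norm, and the limit is uniform on bounded subsets of $\BV$. This gives the continuity assertion.

For $\psi=\varphi-\Lambda(\varphi)\omega$ we obtain $|\psi^m|\le C\rho^m\|\varphi\|$, while $|\omega^m|\le C\theta_2^m$. An orbit segment of length $n$ splits into at most $C$ single points and at most $C$ complete passages through the towers over each $I^m$ with $\theta_1^m\le Cn$. Summing over $m$ gives \eqref{eq:shadow}, with $\beta'=\log\rho/\log\theta_1$. \qed

\subsection{Proof of Proposition \ref{prop:lengths}}
Let $f\in\W(T)$. We have $\varphi_f(x)=\log Df(y_x)$ for some $y_x\in J_x(f)$, and $x\mapsto y_x$ is increasing. So $\|\varphi_f\|\le\|\log Df\|$.

If $f_j\to f$ in $\W(T)$, the semi-conjugacies converge uniformly. Therefore $\varphi_{f_j}(x)\to\varphi_f(x)$ for all but countably many $x$. By Theorem \ref{thm:shadow}, $\Lambda(\varphi_f)$ is continuous in $f$, and $\W^+(T)$ is open.

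\begin{lemma}\label{lem:derivative}
Let $f\in\W(T)$. Then $\int_I\varphi_f=0$ and, denoting by $w(y)$ the itinerary of $y$ under $f$,
\[
\log Df^n(y)=\Lambda(\varphi_f)S_n\omega(w(y))+O(|n|^{\beta'}),
\]
uniformly in $y\in I$ and $n\in\Z$.
\end{lemma}

\begin{proof}
Let $n\ge1$, and let $Z$ be the cylinder of $T$ defined by the first $n$ letters of $w(y)$. For $0\le j<n$, the restriction of $T^j$ to $Z$ extends to a translation $T_j$ of $\overline Z$. We have $h(y)\in\overline Z$ and $h(f^jy)=T_j(h(y))$.

These translations are distinct, because $T$ has no periodic points. So we can choose $x$ in the interior of $Z$, close enough to $h(y)$ that the segments $Z_j$ joining $T_j(h(y))$ to $T^jx$ are pairwise disjoint. The disjoint intervals $h^{-1}(Z_j)$ contain both $f^jy$ and $J_{T^jx}(f)$. Hence
\[
|\log Df^n(y)-S_n\varphi_f(x)|\le\Var\log Df.
\]
Together with \eqref{eq:shadow}, this gives the stated formula with the additional term $n\int_I\varphi_f$. This term vanishes, since $\int_IDf^n=1$ and all other terms are $o(n)$. For $n<0$, apply the formula at the point $f^ny$.
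\end{proof}

Now let $f\in\W^+(T)$. Since $\int_IDf^n=1$, the set $\{Df^n>n^2\}$ has measure at most $n^{-2}$ for $n\ne0$. By the Borel--Cantelli lemma and Lemma \ref{lem:derivative}, almost every $y$ satisfies
\[
\limsup_{|n|\to\infty}|n|^{-\beta}S_n\omega(w(y))\le0.
\]
Let $P_x$ be the set of points whose itinerary under $f$ is that of $x$ under $T$. By (P2), $\sum_{x\in O}|P_x|=1$.

The cylinders of $T$ shrink to points, so $P_x\subset J_x(f)$. As the intervals $J_x(f)$ are disjoint, it follows that $|P_x|=a_x(f)=|h^{-1}(x)|$ for every $x\in I$. Since $f(P_x)=P_{Tx}$, we obtain $a_{Tx}(f)=e^{\varphi_f(x)}a_x(f)$.

It remains to prove continuity. By (P1) and \eqref{eq:shadow}, for every $R>1$ there are $C,c>0$ such that
\begin{equation}\label{eq:decay}
G_{T^nx_i}(\varphi):=\exp\Big(S_n\varphi(x_i)-n\int_I\varphi\Big)\le Ce^{-c|n|^\beta}
\end{equation}
whenever $\|\varphi\|\le R$ and $\Lambda(\varphi)\ge1/R$. If $f_j\to f$ in $\W^+(T)$, then $a_x(f_j)\le G_x(\varphi_{f_j})$, so the sequence $a(f_j)$ is relatively compact in $\ell^1(O)$. Let $b$ be a limit point. Uniform convergence of the semi-conjugacies gives $b_x\le a_x(f)$ for all $x$. Both vectors have sum one, so $b=a(f)$. \qed

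\section{The equations of the semi-conjugacy class}\label{sc:equations}

We keep the notation of Section \ref{sc:setup}.

\begin{lemma}\label{lem:smooth}
The map $(L,a)\mapsto\Phi(L,a)\in\BV$ is of class $C^1$.
\end{lemma}

\begin{proof}
On $I_\alpha(T)$ we have $\Phi=F\circ z$, where
\[
F(p,q)=\log\int_0^1e^{L_\alpha(p+sq)}\,ds,\qquad z(x)=\frac1{\lambda_\alpha(a)}\big(Y_a(x)-u_\alpha,\,a_x\big).
\]
Locally in $a$, the values of $z$ stay well inside a compact square $D$. The maps $L\mapsto F\in C^2(D)$ and $a\mapsto z\in\BV^2$ are smooth. So it suffices to show that $(F,z)\mapsto F\circ z$ is $C^1$.

For $F\in C^1(D)$ we have $\|F\circ z\|\le C\|F\|_{C^1}(1+\|z\|)$. If $F$ is a polynomial, $F\circ z$ is continuous in $z$, because $\BV$ is a Banach algebra. By density of polynomials, composition is jointly continuous on $C^1(D)\times\BV^2$. For $F\in C^2(D)$, apply this to $DF$ in the identity
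\[
F\circ(z+\dot z)-F\circ z=\int_0^1\big(DF\circ(z+s\dot z)\big)\,\dot z\,ds.
\]
It shows that the partial derivative in $z$ exists and is continuous. The same identity shows that the linear operator $F\mapsto F\circ z$, from $C^2(D)$ to $\BV$, is locally Lipschitz in $z$. Both partial derivatives are therefore continuous.
\end{proof}

\subsection{Proof of Proposition \ref{prop:homeo}}
By the definition of $\Phi$,
\[
a_xe^{\Phi(x)}=f_\alpha(Y_a(x)+a_x)-f_\alpha(Y_a(x))\qquad(x\in I_\alpha(T)).
\]
Consequently, for $x\in\overline{I_\alpha(T)}$,
\begin{equation}\label{eq:telescope}
\sum_{x'\in I_\alpha(T),\ x'<x}a_{x'}e^{\Phi(x')}=f_\alpha(Y_a(x))-v_\alpha.
\end{equation}
Indeed, the sum telescopes when $a$ has finite support, and both sides are continuous in $a$.

Let $(L,a)\in\M$. The terms in \eqref{eq:telescope} are then equal to $a_{Tx'}$. Taking for $x$ the right endpoint of $I_\alpha(T)$, we see that the sum of $a$ over $T(I_\alpha(T))$ is $\lambda_\alpha\int_0^1e^{L_\alpha}$. Adding over $\alpha$ gives $\Pi(L,a)\in\X^3$. It also follows that $v_\alpha$ is the sum of $a$ to the left of $T(I_\alpha(T))$. Hence \eqref{eq:telescope} becomes
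\begin{equation}\label{eq:conj}
Y_a(Tx)=f_\alpha(Y_a(x))\qquad(x\in I_\alpha(T)).
\end{equation}

Suppose that $(L,a)\in\M_+$, and let $f=\Pi(L,a)$. The vector $a$ is non-negative, and positive on a dense orbit. So the intervals $[Y_a(x),Y_a(x)+a_x]$, $x\in I$, form a partition of $I$. By \eqref{eq:M} and \eqref{eq:conj}, $f$ maps the interval of $x$ onto that of $Tx$. Collapsing each interval to its label $x$ defines a semi-conjugacy. Thus $f\in\W(T)$, $a(f)=a$ and $\varphi_f=\Phi$. In particular, $f\in\W^+(T)$.

Conversely, let $f\in\W^+(T)$ and $a=a(f)$. The intervals $J_x(f)$ are ordered like their labels and have total length one. So $\lambda(a)=\lambda(f)$ and $J_x(f)=[Y_a(x),Y_a(x)+a_x]$. Therefore $\Phi(L(f),a)=\varphi_f$. By Proposition \ref{prop:lengths}, the pair $(L(f),a)$ belongs to $\M_+$ and depends continuously on $f$. \qed

\subsection{Proof of Proposition \ref{prop:manifold}}
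Let $O'=O\setminus\{x_1,\dots,x_k\}$, and write $i(x)=i$ if $x$ lies on the orbit of $x_i$. On the open set $\{\Lambda(\Phi)>0\}$, define
\[
\Theta(L,a)=\Big(\big(a_x-a_{x_{i(x)}}G_x(\Phi)\big)_{x\in O'},\ \int_I\Phi,\ \sum_xa_x-1\Big)\in\ell^1(O')\times\R^2,
\]
with $G$ as in \eqref{eq:decay}. Then $\M=\Theta^{-1}(0)$.

The function $G_{T^nx_i}$ is the exponential of a linear functional on $\BV$ of norm at most $2|n|$. By \eqref{eq:decay}, $G$ is thus a smooth map from $\{\Lambda>0\}$ to $\ell^1(O)$. Its derivative is compact, being a norm limit of its truncations to finitely many coordinates. By Lemma \ref{lem:smooth}, $\Theta$ is $C^1$. Moreover, $\partial_a\Theta$ is a compact perturbation of $\dot a\mapsto(\dot a|_{O'},0,0)$, so it is Fredholm of index $k-2$.

Fix $p=(L,a)\in\M_+$, and let $\mathcal I=\{i\mid a_{x_i}=0\}$.

\begin{lemma}\label{lem:onto}
The restriction of $D\Theta(p)$ to the vectors $(\dot L,\dot a)$ with $\dot a_{x_i}=0$ for all $i\in\mathcal I$ is surjective.
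\end{lemma}

\begin{proof}
The range contains a closed subspace of finite codimension, so it is closed. We show that it is dense.

Adding a constant to every $L_\alpha$ adds this constant to $\Phi$ and leaves $G(\Phi)$ unchanged. Multiplying $a$ by a positive scalar leaves $\Phi$ unchanged. Hence the range contains $(0,1,0)$ and $(0,0,1)$.

Suppose that $a_x>0$ and $x\in I_\alpha(T)$. Let $\dot L_\alpha$ be a bump function supported in the interior of the interval that corresponds to $J_x$ after rescaling. The resulting variation of $\Phi$ is a non-zero multiple of $\mathbf 1_{\{x\}}$. Thus, for $x\in O'$ with $i(x)\notin\mathcal I$, we can realize the variation
\[
\dot\Phi=\mathbf 1_{\{x\}}\circ T-\mathbf 1_{\{x\}}
\]
with $\dot a=0$. It has zero integral, and $S_n\dot\Phi(x_i)=\mathbf 1_{\{x\}}(T^nx_i)$. So its image is $(-a_xe_x,0,0)$, where $e_x$ denotes the basis vector at $x$.

Finally, let $x\in O'$ with $i(x)\in\mathcal I$. The first component of the image of $(0,e_x)$ is $e_x$ plus a vector supported on the orbits of the $x_i$ with $i\notin\mathcal I$. By the previous steps, $(e_x,0,0)$ lies in the range. The vectors obtained span a dense subspace.
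\end{proof}

Since $\partial_a\Theta$ is Fredholm, Lemma \ref{lem:onto} provides a bounded right inverse of $D\Theta(p)$. So $\M$ is a $C^1$ manifold near $p$. The lemma also shows that the functions $a_{x_i}$, $i\in\mathcal I$, have independent differentials on $T_p\M$.

The projection $T_p\M\to\cL^3$ is Fredholm, with the same index $k-2$ as $\partial_a\Theta$. Hence $D\Pi:T_p\M\to\R^\A\times\cL^3$ is Fredholm of index $k-2-d$.

We claim that $D\Pi$ is injective. A vector in its kernel has $\dot L=0$ and $\lambda(\dot a)=0$. The maps $f_\alpha$ depend only on $(\lambda,L)$. Differentiating \eqref{eq:conj} along a curve in $\M$ tangent to this vector, we get
\[
Y_{\dot a}(Tx)=Df_\alpha(Y_a(x))\,Y_{\dot a}(x).
\]
Since $Y_{\dot a}(0)=0$, the function $Y_{\dot a}$ vanishes on the orbit of $0$, which is dense. Its jumps $\dot a_x$ therefore vanish, which proves the claim.

So $\Pi$ embeds a neighbourhood of $p$ as a submanifold of $\Y^3$ of codimension $d+2-k$. This submanifold lies in $\X^3$, where it has codimension $d-k$. \qed

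\section{Interval exchanges with many peaks}\label{sc:examples}

We now prove Theorem \ref{thm:examples}. We use Thurston's construction of pseudo-Anosov maps \cite{Th}, on a cyclic cover of a surface of genus two.

\subsection{The surface}
For $i\in\Z/k\Z$, take rectangles $\sA_i$, $\sB_i$, $\sC_i$, and glue them by translations as follows.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}\hline
 & \textsc{Width $\times$ height} & \textsc{Right neighbour} & \textsc{Upper neighbour}\\\hline
$\sA_i$ & $1\times2$ & $\sA_{i+1}$ & $\sB_i$\\\hline
$\sB_i$ & $1\times1$ & $\sC_i$ & $\sA_i$\\\hline
$\sC_i$ & $2\times1$ & $\sB_i$ & $\sC_{i+1}$\\\hline
\end{tabular}
\end{center}

Let $M$ be the resulting connected translation surface. For $k=1$ it is an L-shaped surface of genus two with one singular point. In general it is a cyclic cover of that surface. The cover is unbranched, because a loop around the singular point is null-homologous in its complement. So $M$ has genus $k+1$ and $k$ singular points. These are the upper left corners $p_i$ of the squares $\sB_i$.

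The horizontal cylinders are $\bigcup_i\sA_i$ and the $\sB_i\cup\sC_i$. The vertical cylinders are $\bigcup_i\sC_i$ and the $\sA_i\cup\sB_i$. Let $N=100k$. The matrices
\[
\begin{pmatrix}1&3N\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\3N&1\end{pmatrix}
\]
are the derivatives of affine multitwists $H$ and $V$. These fix pointwise the horizontal and the vertical sides of the rectangles, respectively. They twist $N$ times in each cylinder made of one $\sB_i$ and its neighbour, and $600$ times in the remaining cylinder.

Define $\tau_1>\tau_2>\tau_3>1$ by
\[
\tau_1-\tau_1^{-1}=3N,\qquad\tau_2-\tau_2^{-1}=2N,\qquad\tau_3-\tau_3^{-1}=N,
\]
and put $\beta=\log\tau_2/\log\tau_1$. The vectors $\mathbf v_0=(\tau_1^{-1},1)$ and $\mathbf v_1=(1,\tau_1^{-1})$ satisfy $DH\,\mathbf v_0=\tau_1\mathbf v_1$ and $DV\,\mathbf v_1=\tau_1\mathbf v_0$. Thus $\Psi=V\circ H$ is pseudo-Anosov, and it expands $\mathbf v_0$ by $\tau_1^2$.

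\subsection{A second eigenform}
By a \emph{closed form} we mean the differential of a continuous function on the universal cover of $M$ that changes by constants under deck transformations. It can be integrated along any path. Consider the closed forms
\[
\eta_0=\begin{cases}-\frac32\,dy&\text{on }\sA_i,\\ dy&\text{on }\sB_i,\sC_i,\end{cases}
\qquad
\eta_1=\begin{cases}-dx&\text{on }\sA_i,\sB_i,\\ \frac32\,dx&\text{on }\sC_i.\end{cases}
\]

On a horizontal cylinder, $\eta_1=d(\mu x+e(x))$, where $e$ is periodic with oscillation at most $2$. Here $\mu=-1$ on $\bigcup_i\sA_i$, and $\mu=2/3$ on $\sB_i\cup\sC_i$. In both cases $3N\mu\,dy=2N\eta_0$. With $y$ measured from the bottom of the cylinder, the function $e(x+3Ny)-e(x)$ vanishes on both boundary components. The same computation applies to vertical cylinders. We obtain
\begin{align*}
H^*\eta_0&=\eta_0,& H^*\eta_1&=\eta_1+2N\eta_0+db_0,\\
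V^*\eta_1&=\eta_1,& V^*\eta_0&=\eta_0+2N\eta_1+db_1,
\end{align*}
where $b_0,b_1$ are continuous functions on $M$ bounded by $2$.

We remove the exact terms by a contraction argument, as in Franks' theorem (see \cite{F}). The system
\[
q_0=\tau_2^{-1}(b_0+q_1\circ H),\qquad q_1=\tau_2^{-1}(b_1+q_0\circ V)
\]
has a continuous solution with $|q_j|\le2/(\tau_2-1)$. The closed forms $\Omega_j=\eta_j+\tau_2^{-1}\eta_{1-j}+dq_j$ then satisfy
\begin{equation}\label{eq:eigen}
V^*\Omega_0=\tau_2\Omega_1,\qquad H^*\Omega_1=\tau_2\Omega_0.
\end{equation}

A \emph{leaf of type} $j\in\{0,1\}$ is a path $\zeta:\R\to M$ with velocity $\mathbf v_j$. At a singular point, it continues as the limit of the regular trajectories on its left, or of those on its right; this choice is part of the data. There are no saddle connections in these directions, so a leaf meets at most one singular point. Its passages through the rectangles are defined by taking the same limit, and may have zero duration. Put
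\[
F_\zeta(t)=\int_{\zeta|[0,t]}\Omega_j,\qquad E_\zeta(t)=\int_{\zeta|[0,t]}\eta_j.
\]
Since $|\eta_{1-j}(\mathbf v_j)|\le3/(2\tau_1)$ and $\tau_2>200$,
\begin{equation}\label{eq:approx}
|F_\zeta(t)-E_\zeta(t)|\le\frac3{2\tau_2}+\frac4{\tau_2-1}<\frac1{10}\qquad(|t|\le\tau_1).
\end{equation}

We renormalize a leaf by setting $\widehat\zeta(t)=V^{-1}\zeta(\tau_1t)$ for type $0$, and $\widehat\zeta(t)=H^{-1}\zeta(\tau_1t)$ for type $1$. This operation is a bijection that exchanges the two types. By \eqref{eq:eigen},
\begin{equation}\label{eq:scale}
F_{\widehat\zeta}(t)=\tau_2^{-1}F_\zeta(\tau_1t).
\end{equation}

\subsection{The peaks}
Consider the trajectories of type $j$ that enter $\sB_i$ through its left side and leave through its top side. They pass to the right of $p_i$. Let $\zeta_{i,j}$ be their limit leaf with $\zeta_{i,j}(0)=p_i$. As $V$ fixes the left side of $\sB_i$ and $H$ fixes its top side, $\widehat\zeta_{i,j}=\zeta_{i,1-j}$.

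\begin{lemma}\label{lem:descend}
For $|t|\ge1$, we have $F_{\zeta_{i,0}}(t)\le-|t|^\beta/(2\tau_2)$.
\end{lemma}

\begin{proof}
For $0\le t\le\tau_1$, the leaf $\zeta_{i,0}$ stays in the vertical cylinder $\sA_i\cup\sB_i$, starting in $\sA_i$. So $E$ alternately decreases by $3$ in time $2$ and increases by $1$ in time $1$. For $-\tau_1\le t\le0$, it stays in the vertical cylinder made of the rectangles $\sC$, where $E(t)=t$.

For $0\le t\le\tau_1$, the leaf $\zeta_{i,1}$ stays in the horizontal cylinder made of the rectangles $\sA$, where $E(t)=-t$. Followed backwards for time $\tau_1$, it stays in $\sB_i\cup\sC_i$, starting in $\sC_i$. Again $E$ alternately decreases by $3$ and increases by $1$.

In all cases $E(t)\le-1$ for $1\le|t|\le\tau_1$. By \eqref{eq:approx}, $F_{\zeta_{i,j}}\le-1/2$ on this range, for both types. By \eqref{eq:scale}, $F_{\zeta_{i,0}}(t)\le-\tau_2^m/2$ for $\tau_1^m\le|t|\le\tau_1^{m+1}$ and $m\ge0$. The lemma follows, since $\tau_1^\beta=\tau_2$.
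\end{proof}

\begin{lemma}\label{lem:unique}
Let $\zeta$ be a leaf of type $0$ with $\limsup_{|t|\to\infty}|t|^{-\beta}F_\zeta(t)\le0$. Then $\zeta$ is a time shift of some $\zeta_{i,0}$.
\end{lemma}

\begin{proof}
Let $\zeta^m$ be the $m$-th renormalization of $\zeta$, and write $E_m=E_{\zeta^m}$. By \eqref{eq:scale} and the hypothesis, $F_{\zeta^m}\le1/10$ on $[-4,4]$ for all large $m$. For these $m$, \eqref{eq:approx} gives
\begin{equation}\label{eq:top}
E_m\le1/5\quad\text{on }[-4,4].
\end{equation}

The function $E_m$ is piecewise linear, with slopes of modulus at least $1$, and its local maxima are at least one unit apart. For type $0$, these maxima are the crossings of the top sides of the squares $\sB_i$. For type $1$, they are the crossings of their left sides. Moving uphill from $0$ and using \eqref{eq:top}, we find a local maximum $t_m$ with $|t_m|\le1/5$ and $E_m(t_m)\ge0$.

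Consider the passage through a square $\sB_i$ that ends (type $0$) or begins (type $1$) at time $t_m$. We claim that it goes from the left side to the top side. Otherwise, for type $0$, the leaf enters through the bottom side, just after crossing the horizontal cylinder made of the rectangles $\sA$. Then $E_m(t_m-3)=E_m(t_m)+2$. For type $1$, it leaves through the right side and then crosses the vertical cylinder made of the rectangles $\sC$. Then $E_m(t_m+3)=E_m(t_m)+2$. Both cases contradict \eqref{eq:top}.

Let $\delta_m\in[0,1]$ be the duration of this passage, and suppose that $\zeta^m$ has type $0$. It enters $\sB_i$ at distance $\delta_m$ below $p_i$, at a time of modulus at most $6/5$. The entry point is fixed by $V$. So $\zeta^{m+1}$ crosses the left side of $\sB_i$ at the same point, at a time of modulus at most $6/(5\tau_1)$. This time is a local maximum of $E_{m+1}$ at distance less than one from $t_{m+1}$, so it equals $t_{m+1}$. By the claim, $\zeta^{m+1}$ leaves $\sB_i$ through the top side. Its vertical speed is $\tau_1^{-1}$, and hence
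\[
\delta_{m+1}=\tau_1\delta_m.
\]
If $\zeta^m$ has type $1$, the same relation follows by using the exit point on the top side, which is fixed by $H$.

As the sequence $\delta_m$ is bounded, $\delta_m=0$ for all large $m$. Thus $\zeta^m$ is a time shift of some $\zeta_{i,j}$. Undoing the renormalizations proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:examples}}
We first find the spectrum of $\Psi$ on $H^1(M,\R)$, which has dimension $2k+2$. The classes of $dy+\tau_1^{-1}dx$ and $\Omega_0$ are eigenvectors for $\tau_1^2$ and $\tau_2^2$. The class of $\Omega_0$ is non-zero, since its integrals along leaves are unbounded by Lemma \ref{lem:descend}. The action is symplectic, so $\tau_1^{-2}$ and $\tau_2^{-2}$ are also eigenvalues.

Let $c_i$ and $c_i'$ be the core curves of $\sB_i\cup\sC_i$ and $\sA_i\cup\sB_i$. Then $c_i\cdot c_j'=1$ if $i=j$, and $0$ otherwise. If $\sum_iz_i=0$, the classes $c=\sum_iz_ic_i$ and $c'=\sum_iz_ic_i'$ have zero intersection with the cores of the two remaining cylinders. Therefore
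\[
H_*c=c,\quad H_*c'=c'+Nc,\qquad V_*c'=c',\quad V_*c=c+Nc'.
\]
This gives the eigenvalues $\tau_3^{2}$ and $\tau_3^{-2}$, each with multiplicity $k-1$, and completes the spectrum.

Let $M^*$ be $M$ with its singular points removed. Since $\Psi$ fixes these points, all additional eigenvalues on $H^1(M^*,\R)$ equal $1$. So $\tau_1^2>\tau_2^2$ are simple eigenvalues and dominate all the others. There are $k+1$ expanding and $k+1$ contracting eigenvalues.

Near $p_1$, both $H^{-1}$ and $V^{-1}$ map the corner of $\sB_1$ into itself. The contracting direction of $\Psi$ has negative slope, so the contracting separatrix in this corner is invariant. Choose an initial segment $I$ of it whose other endpoint is joined to a singular point by a trajectory of type $0$ avoiding the interior of $I$. Let $T$ be the first return map to $I$ in direction $\mathbf v_0$, rescaled to $[0,1)$.

We use the following standard facts (see \cite[Section 8]{V} and \cite{Y10}).
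\begin{itemize}
\item $T$ has no connections and exchanges $2(k+1)+k-1=3k+1$ intervals.
\item The return trajectories, closed up along $I$, form a basis of $H_1(M^*,\R)$.
\item The return map to $\Psi(I)$ is obtained from $T$ by Rauzy--Veech induction. In the dual basis, the matrix of this induction is that of $\Psi^*$ on $H^1(M^*,\R)$, and some power $Q$ of it is positive.
\end{itemize}
Hence $T$ is of periodic type. Its matrix has the required spectrum, and $\log\theta_2/\log\theta_1=\beta$.

Let $\omega_\alpha$ be the integral of $\Omega_0$ over the basis loop of $I_\alpha(T)$. Then $Q\omega=\theta_2\omega$. The elements of $\Sigma_T$ are the itineraries of the leaves of type $0$ starting on $\overline I$, with crossings of $I$ counted as limits from the chosen side. The integrals of $\Omega_0$ along subsegments of $I$ are bounded. So the itinerary $w$ of such a leaf $\zeta$ satisfies
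\[
S_n\omega(w)=F_\zeta(t_n)+O(1),
\]
where $t_n$ is the $n$-th return time to $I$. The increments $t_{n+1}-t_n$ are bounded above and away from zero, and $F_\zeta$ has uniformly bounded oscillation between consecutive returns.

The segment $I$ points to the right of $\mathbf v_0$, and each $\zeta_{i,0}$ is a limit of trajectories on its right. Since $T$ is right-continuous, $\zeta_{i,0}$ corresponds to the orbit of a point $x_i\in I$. These $k$ orbits are distinct, because their leaves pass through distinct singular points. Lemma \ref{lem:descend} now gives (P1), and Lemma \ref{lem:unique} gives (P2). \qed

\end{document}
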